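\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bI}{\mathbf I}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bB}{\mathbf B}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}\newcommand{\cE}{\mathcal E}
\newcommand{\sO}{\mathscr O}\newcommand{\sM}{\mathscr M}\newcommand{\sN}{\mathscr N}
\newcommand{\tA}{\widetilde A}\newcommand{\T}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
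\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Tr}{Tr}

\title{Optimal level bounds for cospectral mates over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15B36, 11C20, 11E08, 11R04}
\keywords{Integer matrix, Dedekind domain, discriminant, level, self-dual lattice}

\begin{document}
\begin{abstract}
Suppose that an orthogonal matrix conjugates one symmetric matrix over a Dedekind domain into another. Van Werde showed that the square of each prime dividing its level divides the discriminant of the characteristic polynomial. We prove the optimal form of this statement, which accounts for all multiplicities and all Smith invariants. Over the integers, a level $\ell$ forces the factor $\ell^2\gcd(2,\ell)^2$ and no more.

We also bound the level by the index of an order, treat repeated eigenvalues, and find all cospectral mates over a fixed number field in time polynomial in that index. For connected $n\times n$ matrices with square-free discriminant and $n\geq5$, nontrivial mates require a field of degree divisible by $2^{n-1}$.
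\end{abstract}
\maketitle

\section{Introduction}
The spectrum of a symmetric integer matrix determines it up to conjugation by a real orthogonal matrix. A productive way to study which other integer matrices have that spectrum is to prescribe where the entries of the orthogonal matrix lie. Following Van Werde \cite{VW}, we call symmetric matrices $\bX,\bY\in\ZZ^{n\times n}$ \emph{cospectral mates over a number field $K$} if $\bQ^\T\bX\bQ=\bY$ for some $\bQ\in K^{n\times n}$ with $\bQ^\T\bQ=\bI$. The mate is \emph{trivial} if $\bQ$ can be taken to be a signed permutation.

The central quantity is the common denominator of the entries of $\bQ$, called its \emph{level}. Wang and Yu \cite{WY} proved that a rational $\bQ$ has level one if the discriminant $\Delta_\bX$ of the characteristic polynomial is odd and square-free; see also \cite{WYZ} and \cite[Proposition 35]{BGW}. The main theorem of \cite{VW} extends this to every Dedekind domain $R$. It states that the level ideal $\cL$ satisfies
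\begin{equation}\label{eq:old}
\cP\mid\cL\quad\Longrightarrow\quad\cP^2\mid\Delta_\bX R
\end{equation}
for every nonzero prime ideal $\cP$. This leaves open how often $\cP$ can divide $\cL$. In \cite{VW} the exponent is bounded by a search through Krylov spaces, which is shown to terminate using the Nullstellensatz. The resulting algorithm for finding all mates is guaranteed to run in finite time.

We determine the optimal version of \eqref{eq:old}. If $\cL=\cL_1,\cL_2,\ldots,\cL_n$ are the denominators in the Smith normal form of $\bQ$, then
\begin{equation}\label{eq:new}
\prod_{i=1}^n\cL_i^2\,(\cL_i+2R)^2\ \Big|\ \Delta_\bX R .
\end{equation}
In particular, $\cL^2\mid\Delta_\bX R$. The exponent of each prime in \eqref{eq:new} is attained for \emph{every} orthogonal $\bQ$, once $\bQ$ is padded with a diagonal entry $1$ and the residue field is large enough. This also answers the question in \cite[\S1.3]{VW2} whether Smith ideals can be used in conditions for cospectrality over number fields.

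We further strengthen the theory of \cite{VW} in four respects. The columns of all possible $\bQ$ lie in one explicit lattice of controlled index. A version of the level bound survives when $\Delta_\bX=0$, where \eqref{eq:old} is vacuous. The square-free criterion for integer mates does not need the field to be unramified or totally real, unless its degree is exponential in $n$. Finally, termination in finite time can be replaced by a complexity bound.

The closest quantitative result that we know of concerns generalized cospectrality of graphs, where $\bQ$ is rational and fixes the all-ones vector. Wang, Luo, and Wang \cite{WLW} showed there that the exponent of an odd prime $p$ in the level is at most half its exponent in the determinant of the walk matrix, provided that this matrix has corank one modulo $p$. Self-dual lattices and their splitting by Hensel's lemma are used in that setting by Xiang \cite{Xiang}. We also use two classical devices: Kneser's construction of neighbouring lattices \cite{Kneser}, and the description of self-adjoint operators by ideals in an order, for which see Bhargava and Gross \cite{BG}. The key step for \eqref{eq:new} is to keep $\bQ$ fixed and deform $\bX$, which reduces the problem to dimension two.

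\begin{example}
The introduction of \cite{VW} gives two graphs with loops that have spectrum $\{2,1,0,-1\}$ and are cospectral over $\QQ(\sqrt2)$. Up to signed permutations, $\bQ$ consists of two blocks $2^{-1/2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, so $\cL_1=\cL_2=(\sqrt2)$. Here \eqref{eq:old} yields $2\mid\Delta_\bX$, while \eqref{eq:new} yields $16\mid\Delta_\bX$. The actual value is $|\Delta_\bX|=16\cdot9$.
\end{example}

\subsubsection*{Outline}
Section \ref{sec:results} states the results. Those over Dedekind domains are proved in Section \ref{sec:ded}, and those over number fields in Section \ref{sec:nf}. Section \ref{sec:alg} describes and analyzes the algorithm.

\section{Results}\label{sec:results}
\subsection{General framework}
Let $R$ be a Dedekind domain with fraction field $K$, of any characteristic. We write $v_\cP$ for the valuation at a nonzero prime ideal $\cP$, with $v_\cP(0)=\infty$. Fix a symmetric $\bX\in R^{n\times n}$ with characteristic polynomial $\phi_\bX$, and put $\Delta_\bX:=\det\phi_\bX'(\bX)$. Up to sign, this is the discriminant of $\phi_\bX$.

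We work under the same weak hypothesis as \cite{VW}. Call $\bQ\in K^{n\times n}$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\bQ^\T\bQ\in R^{n\times n}\quad\text{and}\quad\bX\bQ=\bQ\bY\ \text{ for some }\bY\in R^{n\times n}.
\end{equation}
Its level is $\cL:=\{c\in R:c\bQ\in R^{n\times n}\}$. The structure theorem for torsion modules gives unique ideals $\cL_1\subseteq\cdots\subseteq\cL_n\subseteq R$ with
\begin{equation}\label{eq:Li}
(R^n+\bQ R^n)/R^n\cong\textstyle\bigoplus_{i=1}^nR/\cL_i .
\end{equation}
Taking annihilators shows that $\cL_1=\cL$. If $R$ is a principal ideal domain, the $\cL_i$ are generated by the denominators in the Smith normal form of $\bQ$.

Some results involve the minimal polynomial $\mu$ of $\bX$, which is then assumed to be separable. This is automatic if $\Delta_\bX\neq0$, or if $\bX$ is an integer matrix and $K$ is a number field. Let $A:=R[\bX]\cong R[x]/(\mu)$, and let $\tA$ be the integral closure of $R$ in the product of fields $E:=K[\bX]$. The \emph{index} and the \emph{exponent} of $\bX$ are the ideals
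\[
\cI:=[\tA:A]\quad\text{and}\quad\cE:=\{c\in R:c\tA\subseteq A\}.
\]
Here $[\sM:\sM']$ denotes the product of the invariant factors of $\sM/\sM'$. If $\Delta_\mu$ is the discriminant of $\mu$, then
\begin{equation}\label{eq:index}
\cE\mid\cI\quad\text{and}\quad\Delta_\mu R=\cI^2\operatorname{disc}(\tA/R).
\end{equation}

\subsection{Results over Dedekind domains}\label{sec:resded}
\subsubsection{The optimal divisor of the discriminant}
\begin{theorem}\label{thm:main}
Every admissible $\bQ$ satisfies $\prod_{i=1}^n\cL_i^2(\cL_i+2R)^2\mid\Delta_\bX R$.
\end{theorem}
To compare with earlier work, let $e_1,\ldots,e_r$ be the nonzero numbers among the $v_\cP(\cL_i)$. The strongest estimate in \cite[\S3.4]{VW} reads $v_\cP(\Delta_\bX)\geq r+1$ for $r\geq 1$. Theorem \ref{thm:main} reads
\begin{equation}\label{eq:local}
v_\cP(\Delta_\bX)\geq\sum_{i=1}^r\nu(e_i),\qquad\nu(e):=2e+2\min\{e,v_\cP(2)\}.
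\end{equation}

\begin{theorem}\label{thm:sharp}
Let $\bQ\in K^{n\times n}$ be any orthogonal matrix and let $\cP$ be a nonzero prime ideal with $\#(R/\cP)>r$. If $2\in\cP$, assume also that some column of $\bQ$ lies in $R^n$. Then there is a symmetric $\bX\in R^{n\times n}$ with $\bQ^\T\bX\bQ\in R^{n\times n}$ for which \eqref{eq:local} is an equality.
\end{theorem}
Both assumptions can be arranged without changing the $e_i$, by passing to $\operatorname{diag}(\bQ,1)$ and to an extension that is unramified at $\cP$. The first assumption always holds when $r\leq1$, which settles the question for the level over the integers:

\begin{corollary}\label{cor:Z}
Fix $\ell\geq1$. Consider all symmetric integer matrices $\bX$, of any size, such that $\bQ^\T\bX\bQ$ is integral for some rational orthogonal $\bQ$ of level $\ell$. The greatest common divisor of their discriminants is $\ell^2$ if $\ell$ is odd, and $4\ell^2$ if $\ell$ is even.
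\end{corollary}

\subsubsection{A common lattice for all columns}
The next result constrains all admissible matrices at once. It also shows that the factor $\operatorname{disc}(\tA/R)$ in \eqref{eq:index} does not contribute to the level.

\begin{theorem}\label{thm:lattice}
Assume that $\Delta_\bX\neq0$. There is an $\bX$-invariant lattice $\sN\supseteq R^n$ that contains the columns of every admissible $\bQ$ and satisfies
\[
[\sN:R^n]\mid\cI\quad\text{and}\quad\cE\sN\subseteq R^n .
\]
In particular, $\prod_i\cL_i\mid\cI$ and $\cL\mid\cE$ for every admissible $\bQ$.
\end{theorem}

\begin{example}
Let $R=\ZZ$, let $u\in\ZZ^2$ be primitive with $\ell:=u^\T u$ odd, and take $\bX=uu^\T$ and $\bQ=\bI-2uu^\T/\ell$. Then $\cL=\cE=\cI=\ell\ZZ$, so the bounds are attained.

At the other extreme, let $\bX$ be the adjacency matrix of the Dynkin diagram $E_8$. Every prime factor of $|\Delta_\bX|=2^83^45^6$ is repeated, so \eqref{eq:old} excludes none of them. However, $A\cong\ZZ[2\cos(\pi/30)]$ is a maximal order, so every admissible $\bQ$ has level one.
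\end{example}

\subsection{Algebraic number fields}\label{sec:resnf}
We now take a symmetric $\bX\in\ZZ^{n\times n}$, a number field $K$, and its ring of integers $R=\sO_K$.

\subsubsection{Repeated eigenvalues}
If $\Delta_\bX=0$, rotations inside eigenspaces can make the level arbitrarily large without changing the mate. This case is left open in \cite{VW}. A bound does hold if one may choose the matrix that realizes a given mate.

\begin{theorem}\label{thm:repeated}
Suppose that $\bY=\bQ_0^\T\bX\bQ_0\in\sO_K^{n\times n}$ for some orthogonal $\bQ_0\in K^{n\times n}$. For every finite set $S$ of nonzero prime ideals there is an orthogonal $\bQ\in K^{n\times n}$ with $\bQ^\T\bX\bQ=\bY$ and
\[
v_\cP(\cL)\leq v_\cP(2\cE)\leq\tfrac12v_\cP(4\Delta_\mu)\quad\text{for all }\cP\in S .
\]
\end{theorem}
Thus, the greatest common divisor of the levels that realize $\bY$ divides $2\cE$. Neither the factor $2$ nor the finiteness of $S$ can be dropped; see Remark \ref{rem:needed}.

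\subsubsection{Fields over which mates occur}
For square-free $\Delta_\bX$, nontrivial mates are excluded in \cite[\S2.3.1]{VW} over totally real fields in which no prime divisor of $\Delta_\bX$ ramifies. For mates with entries in $\ZZ$ much more is true.

\begin{theorem}\label{thm:fields}
Let $n\geq5$ and assume that $\phi_\bX$ is irreducible with Galois group $S_n$. Let $\bY\in\ZZ^{n\times n}$ be symmetric with $\phi_\bY=\phi_\bX$. Then one of the following holds for the complex orthogonal matrices $\bQ$ with $\bQ^\T\bX\bQ=\bY$.
\begin{enumerate}
\item Some such $\bQ$ is rational.
\item For some such $\bQ$ and some square-free $d>1$, the matrix $\sqrt d\,\bQ$ is rational. In this case $n$ is even, $d^{n/2}\mid\Delta_\bX$, and $d$ is a sum of two squares unless $4\mid n$.
\item The entries of each such $\bQ$ generate a field of degree exactly $2^{n-1}$. Every prime that ramifies in $\QQ[x]/(\phi_\bX)$ ramifies in this field.
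\end{enumerate}
\end{theorem}
The restrictions in (2) match the dependence on the dimension that was observed numerically for quadratic fields in \cite[\S6]{VW}. Call $\bX$ \emph{connected} if no simultaneous permutation of rows and columns splits it into two diagonal blocks.

\begin{corollary}\label{cor:sqfree}
Let $n\geq5$ and let $\bX$ be connected with square-free $\Delta_\bX$. If $\bX$ has a nontrivial cospectral mate over a number field $K$, then $2^{n-1}$ divides $[K:\QQ]$ and every prime divisor of $\Delta_\bX$ ramifies in $K$. Conversely, every nontrivial cospectral mate occurs over a field of degree $2^{n-1}$.
\end{corollary}

\subsubsection{Complexity of the search for cospectral mates}
As in \cite{VW}, we avoid factoring $\Delta_\bX$ by assuming that we are given an integer $M$ with $p\leq M$ for all primes $p$ such that $p^2\mid\Delta_\bX$.

\begin{theorem}\label{thm:alg}
Fix a totally real number field $K$. Given $\bX$ with $\Delta_\bX\neq0$ and the bound $M$, a deterministic algorithm lists all orthogonal $\bQ\in K^{n\times n}$ with $\bQ^\T\bX\bQ\in\sO_K^{n\times n}$, up to signed permutation of the columns. Its running time is polynomial in the bit size of $\bX$, in $M$, and in $m:=\#(\sO_K/\cI)$.
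\end{theorem}
The degree of the polynomial does not depend on $n$. The algorithm also finds all integer mates over an arbitrary fixed number field, since these already occur over its maximal totally real subfield by Lemma \ref{lem:signs}.

A power of $m$ in the running time is unavoidable. For $K=\QQ$, $\ell=3^k$ and $\bX=\ell^2\operatorname{diag}(0,1,2)$ we have $M=3$ and $m=2\ell^6$, while all $64\ell$ rational orthogonal $3\times3$ matrices of level $\ell$ are solutions; see \cite{VW2} for this count.

\section{Lattices over a Dedekind domain --- Proofs for Section \ref{sec:resded}}\label{sec:ded}
Put $V:=K^n$, $\Lambda:=R^n$ and $\ip uw:=u^\T w$. The dual of an $R$-submodule $\sM\subseteq V$ is $\sM^\#:=\{u\in V:\ip u\sM\subseteq R\}$. A \emph{lattice} is a finitely generated submodule that spans $V$. It is \emph{self-dual} if it equals its dual, as $\Lambda$ does.

\subsection{Preliminaries}
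\subsubsection{Reduction to self-dual lattices}
\begin{lemma}\label{lem:neighbour}
If $\bQ$ is admissible, then there is an $\bX$-invariant self-dual lattice $\Lambda'$ with $\Lambda+\Lambda'=\Lambda+\bQ\Lambda$.
\end{lemma}
\begin{proof}
By \eqref{eq:adm}, the module $\sM:=\bQ\Lambda$ is $\bX$-invariant and $\sM\subseteq\sM^\#$. Set
\[
\Lambda':=\sM+(\Lambda+\sM)^\#=\sM+(\Lambda\cap\sM^\#).
\]
This lattice is invariant because $\bX$ is self-adjoint, and $\Lambda+\Lambda'=\Lambda+\sM$. Its dual is $\sM^\#\cap(\Lambda+\sM)$, which equals $\Lambda'$ by the modular law.
\end{proof}

\subsubsection{Pairs of self-dual lattices}
In the next two lemmas, $R$ is a discrete valuation ring with uniformizer $\pi$ and valuation $v$. We consider self-dual lattices $\Lambda,\Lambda'$ in any nondegenerate symmetric bilinear space $V$. The \emph{exponents} of the pair are the integers $e_i\geq1$ with $(\Lambda+\Lambda')/\Lambda\cong\bigoplus_{i=1}^rR/\pi^{e_i}R$.

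A \emph{splitting} is an orthogonal decomposition of $V$ such that each of the two lattices is the sum of its intersections with the summands. These intersections are again self-dual, and the exponents of the pair are those of the summands taken together. We call $V$ a \emph{standard plane of exponent $e\geq1$} if it has a basis $w,z$ with Gram matrix $\bG$ such that
\begin{equation}\label{eq:plane}
\Lambda=Rw+Rz,\quad\Lambda'=R\pi^{-e}w+R\pi^ez,\quad
\bG=\begin{pmatrix}\pi^{2e}a&1\\1&b\end{pmatrix},\quad a,b\in R .
\end{equation}

\begin{lemma}\label{lem:split}
There is a splitting $V=H_1\perp\cdots\perp H_r\perp V_0$ in which $H_i$ is a standard plane of exponent $e_i$ and $\Lambda\cap V_0=\Lambda'\cap V_0$.

Suppose in addition that $v(2)>0$ and that $\ip ff$ is a unit for some $f\in\Lambda\cap\Lambda'$. Then we can arrange that $b$ is a unit in every $H_i$ and that $\ip{f_0}{f_0}$ is a unit for some $f_0\in\Lambda\cap V_0$.
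\end{lemma}
\begin{proof}
We use induction on $\dim V$ and may assume that $\Lambda\neq\Lambda'$. Let $e$ be minimal with $\pi^e\Lambda'\subseteq\Lambda$. Duality gives $\pi^e\Lambda\subseteq\Lambda'$, and hence $e\geq1$. Pick $w\in\pi^e\Lambda'\setminus\pi\Lambda$. Since $\Lambda$ is self-dual, there is $z\in\Lambda$ with $\ip wz=1$. The pairs $w,z\in\Lambda$ and $\pi^{-e}w,\pi^ez\in\Lambda'$ have Gram matrices
\[
\begin{pmatrix}\pi^{2e}a&1\\1&b\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}a&1\\1&\pi^{2e}b\end{pmatrix}
\]
with $a,b\in R$. Both determinants are units. Hence, the orthogonal projection onto $H:=Kw+Kz$ maps $\Lambda$ onto $Rw+Rz$ and $\Lambda'$ onto $R\pi^{-e}w+R\pi^ez$. So $V=H\perp H^\perp$ is a splitting, and the induction hypothesis applies to $H^\perp$.

For the second claim, note that $\ip wf\in\pi^eR$. If $\ip zz$ is not a unit, replace $z$ by $(z+f)/\ip w{z+f}$. Then $b$ becomes a unit because $2\in\pi R$. The projection of $f$ onto $H$ lies in $\Lambda\cap\Lambda'\cap H=Rw+R\pi^ez$, where the form vanishes modulo $\pi$. The projection of $f$ onto $H^\perp$ can therefore take the role of $f$ in the induction.
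\end{proof}

Call an operator on $V$ \emph{compatible} if it is self-adjoint and preserves both $\Lambda$ and $\Lambda'$. The compatible operators form an $R$-module.

\begin{lemma}\label{lem:plane}
On a standard plane of exponent $e$, every compatible $\bZ$ has $v(\Delta_\bZ)\geq\nu(e)$. If $e>v(2)$ or $b$ is a unit, then equality holds for some compatible $\bZ$ with $\phi_\bZ\equiv x^2\bmod\pi$.
\end{lemma}
\begin{proof}
A self-adjoint $\bZ$ preserves a self-dual lattice if and only if the form $\ip{\bZ\,\cdot}{\cdot}$ is $R$-valued on it. So $\bZ$ is compatible if and only if the Gram matrix $\bB$ of this form in the basis $w,z$ has entries in $R$ and upper left entry in $\pi^{2e}R$. Subtracting a scalar from $\bZ$ does not change $\Delta_\bZ$, so we may assume that $\bB=\operatorname{diag}(\pi^{2e}\alpha,\beta)$ with $\alpha,\beta\in R$. Then
\[
\det(\bG)\,\phi_\bZ(x)=\det(x\bG-\bB)=(\pi^{2e}ab-1)x^2-\pi^{2e}(a\beta+b\alpha)x+\pi^{2e}\alpha\beta .
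\]
Thus $\phi_\bZ\equiv x^2\bmod\pi$, and up to a unit $\Delta_\bZ$ equals
\[
\pi^{4e}(a\beta-b\alpha)^2+4\pi^{2e}\alpha\beta .
\]
This has valuation at least $\min\{4e,2e+2v(2)\}=\nu(e)$. For equality, take $\alpha=\beta=1$ if $e>v(2)$. If $e\leq v(2)$ and $b$ is a unit, take $\alpha=1$ and $\beta=0$.
\end{proof}

We will also use the product formula for discriminants. If $\bZ=\bigoplus_j\bZ_j$, then
\begin{equation}\label{eq:res}
\textstyle\Delta_\bZ=\pm\prod_j\Delta_{\bZ_j}\prod_{i<j}\operatorname{Res}(\phi_{\bZ_i},\phi_{\bZ_j})^2 .
\end{equation}

\subsection{Deforming the matrix --- Proof of Theorem \ref{thm:main}}
Fix $\cP$. We have to prove \eqref{eq:local}. The localization $R_\cP$ embeds in a discrete valuation ring that has the same uniformizer and an algebraically closed residue field \cite[Theorem 29.1]{Mat}. Extending scalars to the completion of this ring preserves admissibility, the $e_i$, and the valuations of $2$ and $\Delta_\bX$. We may thus assume that $R$ is a complete discrete valuation ring with algebraically closed residue field $k$.

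Let $\Lambda'$ be as in Lemma \ref{lem:neighbour}. Then $\bX$ is compatible, and the pair $\Lambda,\Lambda'$ has exponents $e_1,\ldots,e_r$ by \eqref{eq:Li}. Put $N:=\sum_i\nu(e_i)$. Call a compatible operator $\bZ$ \emph{mild} if all roots of $\phi_\bZ\bmod\pi$ have multiplicity at most two.

\begin{lemma}\label{lem:mild}
Mild operators exist, and every mild $\bZ$ satisfies $v(\Delta_\bZ)\geq N$.
\end{lemma}
\begin{proof}
Take the splitting from Lemma \ref{lem:split}. The self-dual lattice $\Lambda\cap V_0$ is an orthogonal sum of lattices of rank at most two. Indeed, one can split off a vector $u$ with $\ip uu$ a unit if there is one, and two vectors with inner product $1$ otherwise. So $V$ has a splitting into summands of dimension at most two. An operator acting on these summands by scalars in $R$ with distinct residues is mild.

Now let $\bZ$ be any mild operator. By Hensel's lemma, $\phi_\bZ=\prod_jg_j$ for monic $g_j\in R[x]$ of degree at most two that are pairwise coprime modulo $\pi$. By the Chinese remainder theorem, the projections onto the subspaces $\ker g_j(\bZ)$ lie in $R[\bZ]$. They are therefore compatible, so these subspaces form a splitting. By Lemma \ref{lem:split}, each summand either has no exponents or is a standard plane. The claim follows from Lemma \ref{lem:plane} and \eqref{eq:res}.
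\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pick a mild $\bZ_0$ and consider the compatible operators
\[
\bZ_t:=\bZ_0+t(\bX-\bZ_0),\qquad t\in R .
\]
Let $f_t\in k[x]$ be the reduction of $\phi_{\bZ_t}$, and let $f_t^{[2]}(x)$ be the coefficient of $y^2$ in $f_t(x+y)$. A root of $f_t$ has multiplicity at least three if and only if it is also a root of $f_t'$ and $f_t^{[2]}$. Since $\bZ_0$ is mild and $k$ is infinite, there is $c\in k$ such that $f_0'+cf_0^{[2]}$ vanishes at no root of $f_0$. Then
\[
\det\bigl((f_t'+cf_t^{[2]})(\bZ_t\bmod\pi)\bigr)
\]
is a polynomial in $t\bmod\pi$ that is nonzero at $0$, and $\bZ_t$ is mild wherever it is nonzero. Hence, $\bZ_t$ is mild for all $t$ outside finitely many residue classes.

The discriminant $\Delta_{\bZ_t}$ is given by a polynomial $D\in R[t]$. By Lemma \ref{lem:mild}, we have $D(t)\in\pi^NR$ at infinitely many points whose pairwise differences are units. Lagrange interpolation at these points gives $D\in\pi^NR[t]$. In particular, $\Delta_\bX=D(1)\in\pi^NR$.
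\end{proof}

\subsection{Optimality --- Proof of Theorem \ref{thm:sharp} and Corollary \ref{cor:Z}}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to construct $\bX$ over $R_\cP$, since multiplication by an element of $R\setminus\cP$ then clears the denominators of $\bX$ and $\bQ^\T\bX\bQ$. So let $R$ be local with residue field $k$, and put $\Lambda':=\bQ\Lambda$. A symmetric $\bX$ is compatible if and only if $\bX$ and $\bQ^\T\bX\bQ$ have entries in $R$.

Apply Lemma \ref{lem:split}, using the integral column of $\bQ$ as $f$ if $2\in\cP$. Choose $s_0,\ldots,s_r\in R$ with distinct residues. Adding $s_i$ to the operator from Lemma \ref{lem:plane} gives a compatible $\bX_i$ on $H_i$ with $v(\Delta_{\bX_i})=\nu(e_i)$ and $\phi_{\bX_i}\equiv(x-s_i)^2\bmod\pi$.

Let $U$ be the reduction of $\Lambda\cap V_0$ modulo $\pi$. If $U\neq0$, its form is nondegenerate and not alternating, so it has an orthogonal basis. We claim that $U$ has a self-adjoint operator whose characteristic polynomial is separable and nonzero at $s_1,\ldots,s_r$. If $\dim U\leq1$, take the scalar $s_0$. If $k$ is infinite, take a suitable diagonal operator. Otherwise, let $k'/k$ be the extension of finite fields of degree $\dim U\geq2$. Nondegenerate, non-alternating symmetric forms over $k$ are classified by their dimension and their determinant modulo squares. As the norm of $k'/k$ is surjective, $U$ is isometric to $k'$ with the form $\Tr_{k'/k}(\gamma yy')$ for some $\gamma\neq0$. Multiplication by a generator of $k'/k$ is self-adjoint with irreducible characteristic polynomial, which proves the claim.

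Lifting the associated symmetric Gram matrix gives a compatible $\bX_0$ on $V_0$. For $\bX:=\bigoplus_{i=0}^r\bX_i$, the factor $\Delta_{\bX_0}$ and all resultants in \eqref{eq:res} are units. Hence, $v(\Delta_\bX)=\sum_i\nu(e_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Theorem \ref{thm:main} shows that $\ell^2\gcd(2,\ell)^2$ divides all these discriminants. Conversely, let $w=(1,\ldots,1,0)^\T\in\ZZ^{2\ell+1}$ and $\bQ=\bI-ww^\T/\ell$, which is a Godsil--McKay switching matrix \cite{GM} up to signs. The module \eqref{eq:Li} is cyclic of order $\ell$, and the last column of $\bQ$ is integral. So Theorem \ref{thm:sharp} applies at every prime.
\end{proof}

\subsection{The index of the order --- Proof of Theorem \ref{thm:lattice}}
Assume for now only that $\mu$ is separable. Let $\tau:E\to K$ take the coefficient of the highest power in the basis $1,\bX,\ldots,\bX^{\deg\mu-1}$. In this basis, the Gram matrix of the pairing $\tau(aa')$ has ones on the antidiagonal and zeros above it. Hence, $A$ is self-dual for this pairing.

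\begin{lemma}\label{lem:h}
There is a nondegenerate symmetric $E$-bilinear form $h:V\times V\to E$ with $\tau(h(u,w))=\ip uw$. It has the following properties.
\begin{enumerate}
\item If $\sM$ is $\bX$-invariant and $\sM\subseteq\sM^\#$, then $h(\sM,\sM)\subseteq A$.
\item If $h(u,w)\in\tA$, then $\cE\ip uw\subseteq R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $h(u,w)$ by requiring that $\tau(a\,h(u,w))=\ip{au}w$ for all $a\in E$. This form is nondegenerate, and it is symmetric and $E$-bilinear because all elements of $E$ are self-adjoint. For $u,w\in\sM$ as in (1) we have $\tau(A\,h(u,w))\subseteq R$, and so $h(u,w)\in A$. Property (2) follows from $\cE\tau(\tA)\subseteq\tau(A)=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Define
\[
\sN:=\{u\in V:h(u,u)\in\tA\}.
\]
By Lemma \ref{lem:h}(1), this set contains $\Lambda$, and it contains $\bQ\Lambda$ for every admissible $\bQ$.

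Since $\Delta_\bX\neq0$, we can identify $V$ with $E$ as an $E$-module. Then $h(u,w)=\gamma uw$ for some $\gamma\in E^\times$. The ring $\tA$ is a product of Dedekind domains. Let $\mathfrak c:=\tA\Lambda$, and let $\mathfrak a:=\gamma\mathfrak c^2\subseteq\tA$ be the ideal generated by $h(\Lambda,\Lambda)$. Write $\mathfrak a=\mathfrak b^2\mathfrak s$ with ideals $\mathfrak b,\mathfrak s\subseteq\tA$ and $\mathfrak s$ square-free. Comparing valuations gives
\begin{equation}\label{eq:N}
\sN=\mathfrak b^{-1}\mathfrak c\quad\text{and}\quad\gamma\sN^2=\mathfrak s .
\end{equation}
So $\sN$ is an invariant lattice with $h(\sN,\sN)\subseteq\tA$. Lemma \ref{lem:h}(2) yields $\cE\sN\subseteq\sN^\#\subseteq\Lambda$.

It remains to compare Gram determinants for the form $\ip\cdot\cdot$, viewed as fractional ideals of $R$. Write $\Nm$ for the norm from $E$ to $K$. The lattice $A$ has Gram determinant $\Nm(\gamma)R$, so an invertible fractional ideal $\mathfrak g$ of $\tA$ has Gram determinant $\Nm(\gamma\mathfrak g^2)\cI^{-2}$. If $\mathfrak g\supseteq\Lambda$, this must equal $[\mathfrak g:\Lambda]^{-2}$. Taking $\mathfrak g=\sN$ and $\mathfrak g=\mathfrak c$, we find
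\begin{equation}\label{eq:vol}
[\sN:\Lambda]^2\Nm(\mathfrak s)=\cI^2=[\mathfrak c:\Lambda]^2\Nm(\mathfrak a).
\end{equation}
Hence, $[\sN:\Lambda]\mid\cI$. The final claims hold because \eqref{eq:Li} is a submodule of $\sN/\Lambda$.
\end{proof}

\section{Mates over number fields --- Proofs for Section \ref{sec:resnf}}\label{sec:nf}
\subsection{Repeated eigenvalues --- Proof of Theorem \ref{thm:repeated}}
We need two classical facts about a nondegenerate quadratic space. Over a $p$-adic field, call a lattice \emph{maximal} if it is maximal among the lattices on which the quadratic form is integral. Every lattice on which the form is integral lies in a maximal one, and any two maximal lattices are related by an isometry \cite[82:18 and 91:2]{OM}. Over a number field, the special orthogonal group is dense in the product of its local versions over any finite set of places \cite[101:7]{OM}.

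\begin{proof}[Proof of Theorem \ref{thm:repeated}]
Write $E=\prod_jE_j$ as a product of number fields. Correspondingly, $(V,h)$ is an orthogonal sum of nondegenerate quadratic spaces $V_j$ over $E_j$. Put $\Lambda':=\bQ_0\Lambda$. By Lemma \ref{lem:h}(1), the form $h$ is $\tA$-valued on $\tA\Lambda$ and on $\tA\Lambda'$.

Let $\mathfrak p$ be a prime of some $E_j$ that lies above a prime in $S$. Choose maximal lattices $\sN_{\mathfrak p}$ and $\sN'_{\mathfrak p}$ containing the $\mathfrak p$-adic completions of $\tA\Lambda$ and $\tA\Lambda'$, respectively. Some isometry $g_{\mathfrak p}$ maps $\sN'_{\mathfrak p}$ onto $\sN_{\mathfrak p}$. We may assume that $\det g_{\mathfrak p}=1$. Indeed, if $u\in\sN_{\mathfrak p}$ minimizes the valuation of $h(u,u)$, then the identity
\begin{equation}\label{eq:polar}
2h(u,w)=h(u+w,u+w)-h(u,u)-h(w,w)
\end{equation}
shows that the reflection in $u$ preserves $\sN_{\mathfrak p}$.

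The stabilizer of a lattice is open. By density, there is hence $g\in\prod_j\operatorname{SO}(V_j)$ with $g\sN'_{\mathfrak p}=\sN_{\mathfrak p}$ for all these finitely many $\mathfrak p$. As an operator on $V$, this $g$ commutes with $\bX$ and preserves $\ip\cdot\cdot=\tau\circ h$. Thus $\bQ:=g\bQ_0$ is orthogonal and $\bQ^\T\bX\bQ=\bY$.

Both $\Lambda$ and $\bQ\Lambda$ map into each $\sN_{\mathfrak p}$. By \eqref{eq:polar}, the elements of $2h(\Lambda,\bQ\Lambda)$ are therefore integral at all primes above $S$. Localizing Lemma \ref{lem:h}(2) gives $2\cE\ip\Lambda{\bQ\Lambda}\subseteq R_\cP$ for $\cP\in S$. The entries of $\bQ$ lie in $\ip\Lambda{\bQ\Lambda}$, so $v_\cP(\cL)\leq v_\cP(2\cE)$. The second inequality follows from \eqref{eq:index}.
\end{proof}

\begin{remark}\label{rem:needed}
Let $K=\QQ$, $\bX=uu^\T$ and $\bY=ww^\T$ for integer vectors with $u^\T u=w^\T w$. Then $\cE=(u^\T u)\ZZ$. An orthogonal $\bQ$ realizes $\bY$ if and only if $\bQ^\T u=\pm w$, and a rational reflection does so.

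First take $u=(1,\ldots,1)^\T$ and $w=(3,0,\ldots,0)^\T$ in $\ZZ^9$, so that $\cE=9\ZZ$. The second column $q$ of $\bQ$ has $\sum q_i=0$ and $\sum q_i^2=1$. Reduction modulo $2$ shows that the level cannot be odd. So the factor $2$ is needed.

Next take $u=(3,2,2)^\T$ and $w=(4,1,0)^\T$, so that $2\cE=34\ZZ$. The third column of $\bQ$ is a unit vector orthogonal to $u$. It equals $(2b,a-b,-a-2b)^\T$ with $c^2+17b^2=2$, where $c:=2a+b$. Every rational solution $(b,c)$ is integral at $2$ and at $17$, but there is no integer solution. So the level always has a prime factor other than $2$ and $17$, and $S$ cannot be the set of all primes.
\end{remark}

\subsection{Fields of definition --- Proof of Theorem \ref{thm:fields} and Corollary \ref{cor:sqfree}}
Let $\bX,\bY\in\ZZ^{n\times n}$ be symmetric with the same distinct eigenvalues $\lambda_1,\ldots,\lambda_n$. Choose corresponding real unit eigenvectors $u_i$ of $\bX$ and $w_i$ of $\bY$. The matrices $\bF_i:=u_iw_i^\T$ are linearly independent and have algebraic entries.

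\begin{lemma}\label{lem:signs}
The complex orthogonal solutions of $\bQ^\T\bX\bQ=\bY$ are the matrices $\bQ_\varepsilon:=\sum_i\varepsilon_i\bF_i$ with $\varepsilon\in\{\pm1\}^n$. Their entries are totally real.
\end{lemma}
\begin{proof}
For any solution, $\bQ w_i$ is a $\lambda_i$-eigenvector of $\bX$ with $\ip{\bQ w_i}{\bQ w_i}=1$, so it equals $\pm u_i$. The converse is clear. All solutions are thus real, and their Galois conjugates are again solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
If $\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)$ sends $\lambda_i$ to $\lambda_j$, then it sends $\bF_i$ to $\pm\bF_j$. The Galois group thus acts on the vectors $\varepsilon$ through a group $G$ of signed permutation matrices, which maps onto $S_n$. The action preserves $\prod_i\varepsilon_i$ because $\det\bQ_\varepsilon=\pm1$ is rational. Let $G_0$ be the subgroup of diagonal matrices in $G$.

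Suppose that $G_0$ contains some $g\neq\pm\bI$. Pick two positions where $g$ has different signs, and multiply $g$ by its conjugate under a lift of their transposition. The result changes exactly two signs, and its conjugates generate all even sign changes. Every $\bQ_\varepsilon$ then has exactly $2^{n-1}$ Galois conjugates. Their rational span contains each $\bF_i$, and $\bX\bF_i=\lambda_i\bF_i$. So the Galois closure of the field generated by the entries of $\bQ_\varepsilon$ contains all $\lambda_i$. A number field and its Galois closure have the same ramified primes, which gives (3).

Now suppose that $G_0\subseteq\{\pm\bI\}$, and let $t\in G$ lift the transposition $(1\,2)$. Then $t$ consists of a block $\left(\begin{smallmatrix}0&\alpha\\\beta&0\end{smallmatrix}\right)$ and diagonal entries $\eta_3,\ldots,\eta_n$. From $t^2\in G_0$ we get $\alpha=\beta$. If $s\in G$ lifts $(j\,k)$ with $3\leq j<k$, then $sts^{-1}=\pm t$. As $n\geq5$, there is a position outside $\{1,2,j,k\}$, and it shows that the sign is $+$. Hence $\eta_j=\eta_k$. So one of $\pm t$ fixes all but the first two basis vectors, and exchanges those two up to a common sign.

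The same holds for each transposition $(i\ i+1)$. After successively changing the signs of $w_2,\ldots,w_n$ where necessary, the group $\pm G$ contains all permutation matrices. It has order $2\cdot n!$, so it consists of these and their negatives. The matrix $\bQ:=\sum_i\bF_i$ therefore satisfies $\sigma(\bQ)=\chi(\sigma)\bQ$ for a character $\chi$ with values $\pm1$. It follows that $\sqrt d\,\bQ$ is rational for some square-free integer $d$, and $d>0$ because $\bQ$ is real. If $d=1$, we have (1).

Let $d>1$ and $K=\QQ(\sqrt d)$. For a prime $p\mid d$, write $p\sO_K=\cP^2$. The Smith normal form of the rational matrix $\sqrt d\,\bQ$ shows that all elementary divisors of $\bQ$ have odd valuation at $\cP$. Hence $V_0=0$ when Lemma \ref{lem:split} is applied to $\Lambda$ and $\bQ\Lambda$ at $\cP$, and so $n=2r$. Theorem \ref{thm:main} gives $v_\cP(\Delta_\bX)\geq n$, that is, $p^{n/2}\mid\Delta_\bX$.

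Finally, the quadratic forms $d\bI_n$ and $\bI_n$ are equivalent over $\QQ$. The same is true for $d\bI_4$ and $\bI_4$ by the four-square theorem. If $n\equiv2\bmod4$, Witt cancellation makes $d\bI_2$ equivalent to $\bI_2$, so $d$ is a sum of two squares. This gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sqfree}]
Suppose that $\phi_\bX=fg$ for nonconstant monic $f,g\in\ZZ[x]$. Then $\operatorname{Res}(f,g)^2\mid\Delta_\bX$, so the resultant is $\pm1$ and $\ZZ[\bX]$ contains an idempotent other than $0$ and $\bI$. A symmetric idempotent integer matrix is diagonal with entries in $\{0,1\}$. Since it commutes with $\bX$, this contradicts connectedness.

So $\phi_\bX$ is irreducible with square-free discriminant, and such polynomials have Galois group $S_n$ \cite{Kondo}. By \eqref{eq:index}, every prime divisor of $\Delta_\bX$ ramifies in $\QQ[x]/(\phi_\bX)$. Apply Theorem \ref{thm:fields} to a nontrivial mate. In case (1), the matrix $\bQ$ would be integral by Theorem \ref{thm:main}, and hence a signed permutation. Case (2) would give $d^2\mid\Delta_\bX$. So (3) holds, which proves both claims.
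\end{proof}

\section{Finding all mates --- Proof of Theorem \ref{thm:alg}}\label{sec:alg}
Let $K$ be a fixed totally real field and $R=\sO_K$. Implied constants may depend on $K$. Instead of assembling $\bQ$ column by column, we enumerate the possible lattices $\bQ\Lambda$.

\subsection{Counting invariant lattices}
The following crude estimate suffices. See Segal \cite{Segal} for an exact count.

\begin{lemma}\label{lem:ideals}
The ring $\sO_K[x]$ has $O(B^3)$ ideals of index at most $B$.
\end{lemma}
\begin{proof}
Let $\cP$ have norm $q$ and uniformizer $\pi$. Consider an ideal $J\subseteq R_\cP[x]$ of index $q^l$, and let $J_j$ consist of its elements of degree at most $j$. The coefficients of $x^j$ in $J_j$ form an ideal $(\pi^{a_j})$, where $a_0\geq a_1\geq\cdots$ and $\sum_ja_j=l$. There are at most $2^l$ such sequences. Fix one, which determines $J_0$.

We have $J_j=J_{j-1}+R_\cP f_j$ for any $f_j\in J$ with leading term $\pi^{a_j}x^j$, and
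\[
\pi^{a_{j-1}-a_j}f_j\equiv xf_{j-1}\bmod J_{j-1}.
\]
Given $J_{j-1}$ and $f_{j-1}$, two candidates for $f_j$ thus differ by a polynomial of degree less than $j$ whose class modulo $J_{j-1}$ is killed by $\pi^{a_{j-1}-a_j}$. These classes lie in a module with $j$ generators, so there are at most $q^{j(a_{j-1}-a_j)}$ choices for $J_j$. The product over $j$ is $q^l$. Hence, there are at most $2^lq^l\leq q^{2l}$ ideals $J$.

An ideal of $\sO_K[x]$ is determined by its localizations. If its index is at most $B$, the local colengths $l_\cP$ define an ideal $\prod\cP^{l_\cP}$ of norm at most $B$. There are $O(B)$ such ideals, and each arises at most $B^2$ times.
\end{proof}

\begin{lemma}\label{lem:sub}
The module $\sN/\sN^\#$ has at most $m^2$ elements and $O(m^9)$ $A$-submodules.
\end{lemma}
\begin{proof}
The first claim follows from Theorem \ref{thm:lattice} and duality. Both $\sN$ and $\sN^\#$ are fractional ideals of $\tA$, so $\sN^\#=\mathfrak t\sN$ for an ideal $\mathfrak t$. Consider the $\tA$-ideal $\mathfrak f:=\{a\in E:\tau(a\tA)\subseteq R\}$. Since $A$ is self-dual for $\tau$, the ideal $\mathfrak f$ lies in $A$ with index $m$. Now $\sN/\sN^\#\cong\tA/\mathfrak t\cong\mathfrak f/\mathfrak{tf}$. Its $A$-submodules thus correspond to distinct ideals of $A$ of index at most $m^3$. As $A$ is a quotient of $\sO_K[x]$, Lemma \ref{lem:ideals} applies.
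\end{proof}

\subsection{Listing unit vectors}
As in \cite[\S5.2]{VW}, we lift residue classes to unit vectors by means of the trace form.

\begin{lemma}\label{lem:unit}
A coset $w+\sO_K^n\subseteq K^n$ contains $O(n^4)$ vectors $u$ with $\ip uu=1$, and they can be listed in polynomial time.
\end{lemma}
\begin{proof}
Define a Euclidean norm on $K$ by $\|y\|^2:=\Tr_{K/\QQ}(y^2)/[K:\QQ]$. Nonzero elements of $\sO_K$ have $\|y\|\geq1$ by the inequality of arithmetic and geometric means. So $w_i+\sO_K$ has at most one element with $\|y\|<1/2$, and $O(1)$ elements with $\|y\|\leq1$. They are found by reducing $w_i$ modulo a fixed basis of $\sO_K$ and trying $O(1)$ translates. If $\ip uu=1$, then $\sum_i\|u_i\|^2=1$, so at most four coordinates have $\|u_i\|\geq1/2$. It suffices to try all positions and values for these coordinates.
\end{proof}

\subsection{The algorithm}
\begin{description}
\item[Step 1. Compute $\tA$] By \eqref{eq:index}, every prime divisor of $m$ is at most $M$ or ramifies in $K$. Factor $\phi_\bX$ over $K$. In each field factor of $E$, enlarge the image of $A$ to an order that is maximal at these primes. Factoring polynomials over a number field and making an order maximal at a given prime both take polynomial time \cite[\S\S3--4]{Lenstra}.
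\item[Step 2. Compute $\sN$] The ideal $\mathfrak a$ in \eqref{eq:vol} is found by linear algebra and has index at most $m^2$ in $\tA$. Factor it by exhaustive search in the principal ideal ring $\tA/\mathfrak a$. Then \eqref{eq:N} gives $\sN$, and hence $\sN^\#$.
\item[Step 3. List lattices] List the $A$-submodules of $\sN/\sN^\#$. To do so, start from zero and adjoin each single element to each submodule found, discarding repetitions. Keep the submodules whose preimage $\Lambda'\subseteq\sN$ is self-dual.
\item[Step 4. List columns] Find all $u\in\sN$ with $\ip uu=1$ by applying Lemma \ref{lem:unit} to each of the at most $m$ cosets of $\Lambda$ in $\sN$.
\item[Step 5. Output] For each $\Lambda'$ from Step 3 that contains $n$ pairs $\pm u$ from Step 4, output a matrix with one column from each pair.
\end{description}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The bound on the running time follows from the description and Lemmas \ref{lem:sub} and \ref{lem:unit}. For correctness, let $u\neq\pm u'$ be unit vectors in a self-dual lattice $\Lambda'$. By the Cauchy--Schwarz inequality, all conjugates of the algebraic integer $\ip u{u'}$ have absolute value less than one. Hence $\ip u{u'}=0$. So $\Lambda'$ contains at most $n$ pairs of unit vectors, and every output $\bQ$ is orthogonal. The self-dual lattice $\bQ\Lambda$ lies in $\Lambda'$ and thus equals it. Since $\Lambda'$ is $\bX$-invariant, $\bQ^\T\bX\bQ$ is integral.

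Conversely, let $\bQ$ be orthogonal with $\bQ^\T\bX\bQ$ integral. Then $\bQ\Lambda$ is self-dual and invariant. It lies in $\sN$ by Theorem \ref{thm:lattice}, and so contains $\sN^\#$. It is therefore found in Step 3. Its unit vectors are the columns of $\bQ$ and their negatives, so Step 5 outputs $\bQ$ up to a signed permutation of the columns.
\end{proof}

\end{document}
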